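\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{figure}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{main}}
\newtheorem*{introB}{Theorem~\ref{equiv}}
\newtheorem*{introC}{Proposition~\ref{weyl}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bu{\mathbf u}
\def\bv{\mathbf v}

\begin{document}

\title[Flips, transpositions and quasi-Cartan companions]{Flips, transpositions \\ and quasi-Cartan companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felikson, Lawson, Shapiro and Tumarkin proved that the quiver of a triangulated unpunctured surface has a positive semi-definite quasi-Cartan companion which remains a companion under all sequences of mutations. We give a short proof of this theorem. The arc between triangles $p$ and $q$ is assigned the root $\pm(e_p-e_q)$. The reflection in this root transposes the two triangles, and so reproduces the flip of the arc. We also recover the admissibility and uniqueness of the companion, and the extended affine Weyl group of the surface.
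\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The cluster algebras of Fomin and Zelevinsky~\cite{FZ} are governed by mutations of skew-symmetrizable matrices, and yet those of finite type are classified by Cartan matrices~\cite{FZ2}. To relate the two kinds of matrices, Barot, Geiss and Zelevinsky~\cite{BGZ} introduced \emph{quasi-Cartan companions}. A companion of a quiver is a symmetric matrix with $2$'s on the diagonal whose other entries count arrows, up to sign. It can be viewed as the Gram matrix of a \emph{companion basis}~\cite{P1,P2}, and such a basis is mutated by reflecting some of its vectors (see Section~\ref{background} for the definitions).

In general, a mutated companion is no longer a companion of the mutated quiver. One that survives every sequence of mutations is called a \emph{symmetric twin}~\cite{FLST}. Acyclic quivers are known to have symmetric twins~\cite{S2,ST}. For quivers from surfaces, Felikson, Lawson, Shapiro and Tumarkin obtained the following theorem, which is the main result of their paper~\cite[Theorem~5.5]{FLST}.

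\begin{introA}
Let $Q$ be the quiver of a triangulation of an unpunctured surface. Then $Q$ has a companion basis $\bu$ such that, for every sequence of mutations $\mu$, the Gram matrix of $\mu(\bu)$ is a positive semi-definite quasi-Cartan companion of $\mu(Q)$.
\end{introA}

The proof in~\cite{FLST} starts from a special triangulation of each surface and shows that Seven's \emph{admissibility} condition~\cite{Se} is preserved by mutations. This requires a case analysis of the subquivers formed by a chordless cycle and one more vertex, and it relies on earlier results about quivers of finite, affine and finite mutation type. A footnote in~\cite{FLST} reports an independent proof by Seven; we do not know of a published account of it.

The aim of this note is to prove the theorem directly. Take any triangulation, number its triangles, and assign $\pm(e_p-e_q)$ to the arc between triangles $p$ and $q$, with an arbitrary sign. Flipping this arc moves two opposite sides of the surrounding quadrilateral, one from $p$ to $q$ and the other from $q$ to $p$. These are exactly the sides whose vectors are reflected by the mutation, and the reflection interchanges $e_p$ and $e_q$. Hence the assignment reproduces itself. No cycles of the quiver are examined, and the only result quoted is the correspondence between flips and mutations.

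In~\cite{FLST} the theorem is accompanied by statements on admissibility and uniqueness (Proposition~6.2 and Corollary~6.4 there). We obtain them as consequences, in the following form.

\begin{introB}
Let $Q$ be the quiver of a triangulation $T$ of an unpunctured surface. For a quasi-Cartan companion $A$ of $Q$, the following are equivalent:
\begin{enumerate}
\item $A$ is the Gram matrix of vectors $\pm(e_p-e_q)$ assigned to the arcs of $T$ as above;
\item $A$ is a symmetric twin of $Q$;
\item $A$ is admissible.
\end{enumerate}
Such a companion is unique up to simultaneous sign changes of rows and columns, and all its mutations are admissible and positive semi-definite.
\end{introB}

The root system found in~\cite[Section~5]{FLST} can also be read off from the construction.

\begin{introC}
Suppose that the surface has genus $g$ and $b$ boundary components, and that $Q$ has $n$ vertices. Put $n_0=2g+b-1$. Then all the bases $\mu(\bu)$ lie in one extended affine root system of type $A_{n-n_0}^{[n_0]}$, and the reflections in the vectors of any one of them generate its Weyl group.
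\end{introC}

The ingredients of our argument have appeared before. Vectors $e_p\pm e_q$ indexed by adjacent triangles are used in~\cite[Theorem~3.14 and Section~6.2]{FLST}, and Remark~6.8 there observes that those of Section~6.2 lie in a root system of type $A$. In that paper, however, their admissibility is deduced from the proof of the main theorem. Grant and Marsh~\cite{GM} (in types $A$ and $D$) and Qiu~\cite{Q} (for unpunctured surfaces, see also~\cite{QZ}) attach braid twists to the edges of the dual graph of a triangulation, and a flip conjugates some of these twists by another one. Our Lemma~\ref{flip} is the analogue of this fact with transpositions in place of braid twists. Quadratic forms given by incidence matrices of graphs, and their base changes given by moving edges, are studied by Jim\'enez Gonz\'alez~\cite{JG}. What we add is the observation that following the vectors $\pm(e_p-e_q)$ through one flip proves the whole theorem.

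Section~\ref{background} fixes the definitions. The proof of Theorem~\ref{main} is contained in Section~\ref{basis}. Sections~\ref{adm-sec} and~\ref{weyl-sec}, which are independent of each other, deal with admissibility and with the Weyl group.

\section{Quivers, companions and surfaces}
\label{background}

\subsection{Quivers and mutations}
We identify a quiver $Q$ on vertices $1,\dots,n$ with the skew-symmetric integer matrix $B=(b_{ij})$, where $b_{ij}>0$ means that there are $b_{ij}$ arrows $i\to j$. With the notation $[x]_+=\max(x,0)$, the \emph{mutation} $\mu_k(Q)$ is given by
$$
b'_{ij}=\begin{cases}
-b_{ij} & \text{if $k\in\{i,j\}$,}\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ & \text{otherwise.}
\end{cases}
$$

\subsection{Quasi-Cartan companions}

\begin{definition}[\cite{BGZ,P1,FLST}]
A \emph{quasi-Cartan companion} of $Q$ is a symmetric matrix $A=(a_{ij})$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\ne j$. A \emph{companion basis} of $Q$ is a basis of a real quadratic space whose Gram matrix is a quasi-Cartan companion of $Q$.
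\end{definition}

For a vector $v$ with $\langle v,v\rangle=2$, write $r_v(x)=x-\langle x,v\rangle v$ for the reflection in $v$. Let $\bu=(u_1,\dots,u_n)$ be any vectors with $\langle u_i,u_i\rangle=2$, indexed by the vertices of $Q$. Their \emph{mutation} $\mu_k(\bu)=(u_1',\dots,u_n')$ is defined by
\begin{equation}
\label{mut}
u_i'=\begin{cases}
-u_k & \text{if $i=k$,}\\
r_{u_k}(u_i) & \text{if $b_{ik}>0$,}\\
u_i & \text{otherwise.}
\end{cases}
\end{equation}
The new vectors again have square $2$, and they form a basis if the old ones do. In a sequence of mutations, the quiver is mutated together with the vectors. The Gram matrix of $\mu(\bu)$ depends only on $Q$, $\mu$ and the Gram matrix $A$ of $\bu$; we denote it by $\mu(A)$.

\begin{definition}[\cite{FLST}]
A quasi-Cartan companion $A$ of $Q$ is a \emph{symmetric twin} of $Q$ if $\mu(A)$ is a quasi-Cartan companion of $\mu(Q)$ for every sequence of mutations $\mu$.
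\end{definition}

\subsection{Triangulated surfaces}
An \emph{unpunctured surface} $S$ is a compact connected oriented surface with a finite non-empty set of marked points, all of which lie on the boundary, at least one on each component. A \emph{triangulation} $T$ cuts $S$ into triangles with vertices at the marked points. Its interior edges are called \emph{arcs} and are labeled $1,\dots,n$, where $n\ge1$.

The vertices of the quiver $Q(T)$ are the arcs. Each time an arc $j$ follows an arc $i$ in the counter-clockwise order of the sides of a triangle, we draw an arrow $i\to j$; pairs of opposite arrows are then cancelled. (The clockwise convention amounts to reversing the orientation of $S$.)

If an arc $k$ lies in two distinct triangles, these form a quadrilateral, and the \emph{flip} of $k$ replaces it by the other diagonal, again labeled $k$. We use the following basic fact.

\begin{prop}[{\cite[Proposition~4.8]{FST}}]
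\label{fst}
If $T'$ is obtained from $T$ by the flip of $k$, then $Q(T')=\mu_k(Q(T))$.
\end{prop}

\section{Companion basis from a triangulation}
\label{basis}

In this section we prove the main theorem.

\begin{theorem}
\label{main}
Let $Q$ be the quiver of a triangulation of an unpunctured surface. Then $Q$ has a companion basis $\bu$ such that, for every sequence of mutations $\mu$, the Gram matrix of $\mu(\bu)$ is a positive semi-definite quasi-Cartan companion of $\mu(Q)$.
\end{theorem}

\subsection{The quadrilateral around an arc}
\label{quad}
The absence of punctures is used only through the following observation. If two consecutive sides of a polygon are glued together in an oriented surface, then the angle between them closes up, and its vertex becomes an interior point. So on $S$ \emph{two consecutive sides of a triangle or of a quadrilateral are never the same arc}.

In particular, every arc $k$ of a triangulation $T$ lies in two distinct triangles $p$ and $q$, and can be flipped. Denote their sides, in counter-clockwise order, by $(k,\alpha,\beta)$ and $(k,\gamma,\delta)$ as in Fig.~\ref{fig}. The arrows drawn at $k$ are
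$$
\beta\to k\to\alpha,\qquad \delta\to k\to\gamma,
$$
where boundary segments are omitted. In the quadrilateral, each of $\beta,\delta$ is consecutive to each of $\alpha,\gamma$. Therefore
\begin{equation}
\label{disjoint}
\text{no arc occurs both among $\beta,\delta$ and among $\alpha,\gamma$.}
\end{equation}
It follows that no arrows of $Q(T)$ cancel. Thus $b_{ik}>0$ if and only if the arc $i$ occurs among $\beta,\delta$, and for $i\neq k$
\begin{equation}
\label{count}
\text{$|b_{ik}|$ is the number of triangles containing both $i$ and $k$.}
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.45]
\draw (0,-1) -- node[below right]{$\alpha$} (1,0) -- node[above right]{$\beta$} (0,1)
      -- node[above left]{$\gamma$} (-1,0) -- node[below left]{$\delta$} (0,-1);
\draw (0,-1) -- (0,1);
\draw[line width=1.6pt] (1,0) -- (0,1);
\draw[line width=1.6pt] (-1,0) -- (0,-1);
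\node at (0.12,0.48) {\small $k$};
\node at (0.45,0) {$p$};
\node at (-0.45,0) {$q$};
\draw[->] (1.5,0) -- node[above]{$\mu_k$} (2.3,0);
\begin{scope}[xshift=3.8cm]
\draw (0,-1) -- node[below right]{$\alpha$} (1,0) -- node[above right]{$\beta$} (0,1)
      -- node[above left]{$\gamma$} (-1,0) -- node[below left]{$\delta$} (0,-1);
\draw (-1,0) -- (1,0);
\draw[line width=1.6pt] (1,0) -- (0,1);
\draw[line width=1.6pt] (-1,0) -- (0,-1);
\node at (-0.48,0.14) {\small $k$};
\node at (0,-0.45) {$p$};
\node at (0,0.45) {$q$};
\end{scope}
\end{tikzpicture}
\caption{The flip of $k$ moves $\beta$ from $p$ to $q$, and $\delta$ from $q$ to $p$. Opposite sides of the quadrilateral may be glued.}
\label{fig}
\end{center}
\end{figure}

\subsection{Vectors dual to a triangulation}
Let $t$ be the number of triangles, and let $E$ be a Euclidean space with inner product $(\cdot,\cdot)$ and orthonormal basis $e_1,\dots,e_t$.

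\begin{definition}
A system $\bv=(v_1,\dots,v_n)$ of vectors in $E$ is \emph{dual to $T$} if the triangles of $T$ can be numbered by $1,\dots,t$ so that $v_i=\pm(e_p-e_q)$ whenever the arc $i$ lies between triangles $p$ and $q$. The signs are arbitrary.
\end{definition}

\begin{lemma}
\label{gram}
If $\bv$ is dual to $T$, then its Gram matrix is a quasi-Cartan companion of $Q(T)$.
\end{lemma}

\begin{proof}
For $p\ne q$ and $p'\neq q'$, the modulus of $(e_p-e_q,\,e_{p'}-e_{q'})$ is the number of elements of $\{p,q\}\cap\{p',q'\}$. So $(v_i,v_i)=2$, and $|(v_i,v_k)|=|b_{ik}|$ for $i\ne k$ by~\eqref{count}.
\end{proof}

\begin{lemma}
\label{flip}
Let $T'$ be obtained from $T$ by the flip of $k$. If $\bv$ is dual to $T$, then $\mu_k(\bv)$ is dual to $T'$.
\end{lemma}

\begin{proof}
We use the notation of Fig.~\ref{fig}. Give the number $p$ to the new triangle with side $\alpha$ and the number $q$ to the new triangle with side $\gamma$, and keep all other numbers. Then the numbers of the triangles having sides $\beta$ and $\delta$ are changed by the transposition $\tau=(p\ q)$, while every other side of a triangle retains its number. On the other hand, the reflection in $v_k=\pm(e_p-e_q)$ sends each $e_s$ to $e_{\tau(s)}$. We now go through the three lines of~\eqref{mut}.

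The new arc $k$ lies between $p$ and $q$, which agrees with $v_k'=-v_k$.

Let $b_{ik}>0$. By~\eqref{disjoint}, each of the two occurrences of $i$ as a side of a triangle is either $\beta$ or $\delta$, or else belongs to a triangle other than $p,q$, whose number is fixed by $\tau$. So the flip applies $\tau$ to the numbers of both triangles containing $i$. This agrees with $v_i'=r_{v_k}(v_i)$.

Any other arc $i$ does not occur among $\beta,\delta$, so the numbers of its triangles do not change. This agrees with $v_i'=v_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{proof}
Let $Q=Q(T)$, and take any system $\bv$ dual to $T$. Let $\mu$ be a sequence of mutations. By induction, Lemma~\ref{flip} and Proposition~\ref{fst} show that $\mu(\bv)$ is dual to a triangulation with quiver $\mu(Q)$. By Lemma~\ref{gram}, the Gram matrix of $\mu(\bv)$ is a quasi-Cartan companion of $\mu(Q)$. It is positive semi-definite because $E$ is Euclidean.

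The vectors $v_i$ may be linearly dependent. To obtain a basis, let $\bu$ be the standard basis of $V=\R^n$, define a linear map $\partial\colon V\to E$ by $\partial u_i=v_i$, and put $\langle x,y\rangle=(\partial x,\partial y)$. Then $\bu$ and $\bv$ have the same Gram matrix, and hence so do $\mu(\bu)$ and $\mu(\bv)$. \qed

\section{Admissible companions and uniqueness}
\label{adm-sec}

A \emph{chordless cycle} in a quiver is a full subquiver $C$ whose underlying simple graph is a cycle of length at least $3$; multiple arrows are allowed. For a quasi-Cartan companion $A$, let $\pi_A(C)$ be the product of the numbers $-a_{ij}$ over the edges $\{i,j\}$ of this cycle.

\begin{definition}[\cite{Se}]
A quasi-Cartan companion $A$ is \emph{admissible} if $\pi_A(C)$ is negative for all oriented chordless cycles $C$ and positive for all non-oriented ones.
\end{definition}

The next two lemmas hold for arbitrary quivers. For surfaces, the first one is noted in the proof of~\cite[Corollary~6.4]{FLST}; its case of $3$-cycles goes back to~\cite{BGZ}, and we reduce to that case by the standard device of shortening a cycle by a mutation. The second one is~\cite[Theorem~2.11]{Se}. We prove both for completeness.

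\begin{lemma}
\label{twin-adm}
Every symmetric twin is admissible.
\end{lemma}

\begin{proof}
Let $A$ be a twin of $Q$, and let $C$ be a chordless cycle of length $m$. A mutation of a twin is a twin of the mutated quiver, so we may use induction on $m$ for all quivers at once.

Suppose first that $C$ contains a path $i\to k\to j$. After the mutation $\mu_k$ we have
$$
a'_{ij}=a_{ij}-a_{ik}a_{kj},\qquad b'_{ij}=b_{ij}+b_{ik}b_{kj}.
$$
If $m=3$, then expanding the equality $(a'_{ij})^2=(b'_{ij})^2$ gives
$$
\pi_A(C)=-a_{ij}a_{ik}a_{kj}=b_{ij}b_{ik}b_{kj}.
$$
This is negative exactly when $j\to i$, that is, when $C$ is oriented.

If $m>3$, then $a_{ij}=b_{ij}=0$. As $k$ has no other neighbors in $C$, the remaining entries of $A$ and $B$ on $C\setminus\{k\}$ are unchanged. So $C\setminus\{k\}$ becomes a chordless cycle $C'$ of length $m-1$, with $i\to k\to j$ replaced by $i\to j$, and it is oriented if and only if $C$ is. Since $-a'_{ij}=(-a_{ik})(-a_{kj})$, we have $\pi_{\mu_k(A)}(C')=\pi_A(C)$, and the induction hypothesis applies.

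If $C$ contains no such path, then sources and sinks alternate along $C$. Mutate at a source $k$ of $C$. Within $C$, this only reverses the arrows at $k$ and changes the sign of $u_k$. The product does not change, and the cycle is still non-oriented, as $k$ is now a sink. The cycle now contains a path of length two, so we are in the previous situation.
\end{proof}

\begin{lemma}
\label{unique}
If $A$ and $\bar A$ are admissible companions of the same quiver, then $\bar a_{ij}=\varepsilon_i\varepsilon_ja_{ij}$ for some signs $\varepsilon_1,\dots,\varepsilon_n$.
\end{lemma}

\begin{proof}
Label each edge $\{i,j\}$ of the underlying graph by $\bar a_{ij}/a_{ij}=\pm1$. The product of the labels is $1$ along every chordless cycle. The same then holds for every cycle, since a chord splits a cycle into two shorter ones. Fix a vertex in each connected component, and let $\varepsilon_i$ be the product of the labels along any path from that vertex to $i$.
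\end{proof}

\begin{theorem}
\label{equiv}
Let $Q$ be the quiver of a triangulation $T$ of an unpunctured surface. For a quasi-Cartan companion $A$ of $Q$, the following are equivalent:
\begin{enumerate}
\item $A$ is the Gram matrix of a system dual to $T$;
\item $A$ is a symmetric twin of $Q$;
\item $A$ is admissible.
\end{enumerate}
Such a companion is unique up to simultaneous sign changes of rows and columns, and all its mutations are admissible and positive semi-definite.
\end{theorem}

\begin{proof}
We showed in Section~\ref{proof} that (1) implies (2), and (2) implies (3) by Lemma~\ref{twin-adm}. In particular, the Gram matrix of any system $\bv$ dual to $T$ is admissible. By Lemma~\ref{unique}, every admissible companion is then the Gram matrix of $(\varepsilon_1v_1,\dots,\varepsilon_nv_n)$ for some signs $\varepsilon_i$, and this system is also dual to $T$. This proves the uniqueness and that (3) implies (1). Finally, property (1) is preserved by mutations by Lemma~\ref{flip}.
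\end{proof}

\begin{remark}
Thus the conclusion of Theorem~\ref{main} holds for \emph{every} companion basis with admissible Gram matrix. This includes the particular basis constructed in~\cite[Section~5.2]{FLST}, for which the theorem is stated in the body of that paper.
\end{remark}

\section{The extended affine Weyl group}
\label{weyl-sec}

Let $\Phi=\{e_p-e_q\mid p\ne q\}$ be the root system of type $A_{t-1}$, spanning a Euclidean space $V_+$. Add to $V_+$ a radical $V_0$ spanned by a lattice $L_0$ of rank $n_0$. The set $\Phi+L_0$ is (the set of real roots of) the \emph{extended affine root system of type $A_{t-1}^{[n_0]}$}. Its \emph{Weyl group} is generated by the reflections in these roots acting on $V_+\oplus V_0\oplus V_0^*$. Here the form is extended by the natural pairing of $V_0$ with $V_0^*$, and $V_0^*$ is orthogonal to $V_+\oplus V_0^*$; see~\cite{MS} and~\cite[Section~5.1]{FLST}.

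Let $\bu$, $V$ and $\partial$ be as in Section~\ref{proof}, and set
$$
L=\Z u_1+\dots+\Z u_n,\qquad R=\{x\in L\mid\langle x,x\rangle=2\}.
$$

\begin{prop}
\label{weyl}
Suppose that $S$ has genus $g$ and $b$ boundary components, and put $n_0=2g+b-1$. Then $R$ is an extended affine root system of type $A_{n-n_0}^{[n_0]}$. For every sequence of mutations $\mu$, the basis $\mu(\bu)$ lies in $R$, and the reflections in its vectors generate the Weyl group of $R$.
\end{prop}

\begin{proof}
There are as many boundary segments as marked points, so $t-n=\chi(S)=2-2g-b$, that is, $t-1=n-n_0$. The \emph{dual graph} of $T$, with the triangles as vertices and the arcs as edges, is connected. Choose a spanning tree, and let $L_+\subset L$ be generated by the vectors $u_i$ of its $t-1$ edges. Then $\partial$ maps $L_+$ isomorphically onto the root lattice $\Z\Phi$, which contains $\partial L$. Hence $L=L_+\oplus L_0$, where $L_0=L\cap\ker\partial$ has rank $n_0$ and spans the radical of $V$. Identifying $L_+$ with $\Z\Phi$, we get $R=\Phi+L_0$.

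A mutation $\mu_k$ takes vectors of $R$ to vectors of $R$. It keeps the reflection $r_{u_k}$ and conjugates some of the other reflections by it, so the group $W$ they generate does not change. Since $wr_xw^{-1}=r_{w(x)}$, it remains to show that the union $R'\subset R$ of the $W$-orbits of $u_1,\dots,u_n$ is all of $R$.

The reflections attached to the tree generate the symmetric group on $t$ letters, which is transitive on $\Phi$ and fixes $L_0$. Therefore $R'=\Phi+\Lambda$ for some subset $\Lambda\subset L_0$. This subset contains $0$, and it contains the $L_0$-components of the $n_0$ vectors $u_i$ outside the tree, which form a basis of $L_0$. Now $R'$ is stable under reflections in its own elements, and for $x,y\in\Phi$ and $\lambda,\nu\in\Lambda$ we have
$$
r_{x+\lambda}(y+\nu)=r_x(y)+\nu-\langle x,y\rangle\lambda .
$$
Taking $y=\pm x$, we see that $\nu\pm2\lambda\in\Lambda$. If $n_0\le1$, this already gives $\Lambda=L_0$. If $n_0\ge2$, then $t\ge3$, because two triangles with at least one boundary side have $n\le 2$ and $n_0=n-1\le1$. So we can choose $x,y$ with $\langle x,y\rangle=\pm1$ and obtain $\nu\pm\lambda\in\Lambda$. Again $\Lambda=L_0$.
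\end{proof}

\begin{thebibliography}{FLST}

\bibitem[BGZ]{BGZ} M.~Barot, C.~Geiss, A.~Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J. London Math. Soc. (2) 73 (2006), 545--564.

\bibitem[FLST]{FLST} A.~Felikson, J.~W.~Lawson, M.~Shapiro, P.~Tumarkin, \emph{Cluster algebras from surfaces and extended affine Weyl groups}, Transform. Groups 26 (2021), 501--535. Statement numbers refer to arXiv:2008.00480.

\bibitem[FST]{FST} S.~Fomin, M.~Shapiro, D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[FZ1]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ2]{FZ2} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[GM]{GM} J.~Grant, B.~R.~Marsh, \emph{Braid groups and quiver mutation}, Pacific J. Math. 290 (2017), 77--116.

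\bibitem[J]{JG} J.~A.~Jim\'enez Gonz\'alez, \emph{A graph theoretical framework for the strong Gram classification of non-negative unit forms of Dynkin type $A$}, arXiv:2010.04691.

\bibitem[MS]{MS} R.~V.~Moody, Z.~Shi, \emph{Toroidal Weyl groups}, Nova J. Algebra Geom. 1 (1992), 317--337.

\bibitem[P1]{P1} M.~J.~Parsons, \emph{Companion bases for cluster-tilted algebras}, Algebr. Represent. Theory 17 (2014), 775--808.

\bibitem[P2]{P2} M.~J.~Parsons, \emph{Explicit construction of companion bases}, arXiv:1312.0320.

\bibitem[Q]{Q} Y.~Qiu, \emph{Decorated marked surfaces: spherical twists versus braid twists}, Math. Ann. 365 (2016), 595--633.

\bibitem[QZ]{QZ} Y.~Qiu, Y.~Zhou, \emph{Finite presentations for spherical/braid twist groups from decorated marked surfaces}, arXiv:1703.10053.

\bibitem[S1]{Se} A.~Seven, \emph{Cluster algebras and semipositive symmetrizable matrices}, Trans. Amer. Math. Soc. 363 (2011), 2733--2762.

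\bibitem[S2]{S2} A.~Seven, \emph{Cluster algebras and symmetric matrices}, Proc. Amer. Math. Soc. 143 (2015), 469--478.

\bibitem[ST]{ST} D.~Speyer, H.~Thomas, \emph{Acyclic cluster algebras revisited}, in: Algebras, quivers and representations, Abel Symp. 8, Springer, 2013, 275--298.

\end{thebibliography}

\end{document}
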